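# Locally Repairable Convertible Codes: Exact Access Cost and Its Dependence on the Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the access cost of merging $t$ codewords of dimension $k$ into one codeword of a linear code with $(r,\delta)$-locality and distance at least $d$. The repair sets are arbitrary and may overlap. For large $k$ and sufficiently long initial codes, we determine the minimum read cost exactly, for every $r$, $\delta$ and final length. The whole read–write trade-off is determined explicitly when $\delta\le3$ or when the final code is as short as possible, and through a finite list of bounded codes in the other cases. We show that for $\delta=12$ overlapping repair sets can be strictly cheaper than disjoint ones. Our bound also depends on the field. Over a fixed field, with $d>2\delta$ and a nearly shortest final code, it gives a cost of order $\log k$, and it is asymptotically tight for almost all $k$.

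## I. Introduction

Storage systems protect data with erasure codes, and the appropriate redundancy changes as devices age. Maturana and Rashmi [1] introduced *convertible codes* so that the code can be changed without re-encoding all the data. In the *merge regime*, $t$ initial codewords become one final codeword. The *access cost* counts the symbols read and the symbols written.

Locally repairable codes (LRCs) [2], [3] recover a few lost symbols from a small repair set. Kong [4] proved the first lower bound on the access cost of merging into an LRC. Ge, Cai and Tang [5], and independently Shi, Fang and Gao [6], extended it to $(r,\delta)$-locality. Their matching LRC-to-LRC constructions require $r\mid k$ and a final length divisible by $r+\delta-1$. Later bounds use the generalized Hamming weights [7], [9] or the entropy/length profiles [8] of the codes involved. Two questions remain.

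**Question 1: What is the optimal access cost when nothing is assumed about divisibility or about the repair sets?**

**Question 2: How does the optimal access cost depend on the field?**

We answer Question 1 when $k$ and the initial length exceed explicit thresholds. The answer is a packing problem (Theorem 4), and it has closed forms for shortest final codes (Theorem 6). Overlap is a real difficulty, since it can lower the write cost for arbitrarily large $k$ (Theorem 7). Theorem 5 covers those cases as well, with non-explicit constants. For Question 2, we express both costs through the redundancy of the best single LRC over the given field (Theorem 8). Table I compares these results with earlier ones.

**Table I. Bounds for merging into an LRC**

| Reference | Locality | Where the bound is attained | Fixed field, nearly shortest final code |
|---|---|---|---|
| [4] | $\delta=2$ | Special parameters | Bounded in $k$ |
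| [5, Cor. 1], [6] | $\delta\ge2$ | Special parameters | Bounded in $k$ |
| This paper | $\delta\ge2$ | Every final length, for large $k$ and $n_I$ (Theorems 4, 5) | $\Theta(\log k)$ for $d>2\delta$ (Theorem 8) |

Section II gives the definitions. Section III proves the lower bound, and Section IV matches it with a general construction. Section V evaluates the cost in three settings, and Section VI concludes.

## II. Preliminary

Throughout, $t\ge2$ and $\delta\ge2$. We use the following notation.

- $e=\delta-1$, $L=r+e$, $\theta=r/L$, and $y^+=\max\{y,0\}$.
- $\psi(s)=(s-e)^+$ and $\kappa(n)=r\lfloor n/L\rfloor+\psi(n\bmod L)$.
- $\lambda(k)=k+e\lceil k/r\rceil$, which is the least $n$ with $\kappa(n)\ge k$.
- $g=\kappa(d-1)$.
- $C|_X$ is the restriction of a code $C$ to $X$, and $C[X]$ is the subcode supported in $X$.
- A subscript $J\subseteq[t]=\{1,\dots,t\}$ denotes a sum or union over $J$.

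If $n=\sum n_j$ with $0\le n_j\le L$, then convexity of $\psi$ gives
$$\textstyle\sum_j\psi(n_j)\le\kappa(n)\le\theta n.\tag{1}$$

### A. Locally Repairable Codes

**Definition 1** ([2], [3]). A *repair set* of a linear code $C$ is a set $S$ of at most $L$ coordinates such that every nonzero word of $C|_S$ has weight at least $\delta$. The code is an *LRC* if its repair sets cover all coordinates.

Subcodes and shortenings of LRCs are LRCs. Let $S_1,\dots,S_p$ be covering repair sets, and put $G_j=S_j\setminus\bigcup_{l<j}S_l$. Applying the Singleton bound to one set after another gives
$$\textstyle\dim C[X]\le\sum_j\psi(|X\cap G_j|)\le\kappa(|X|).\tag{2}$$

Let $K_q(n)$ be the largest dimension of an LRC over $\mathbb F_q$ of length $n$ and distance at least $d$. Define
$$h_q(m)=mr-K_q(mL).$$
This is the redundancy needed beyond that of the local checks.

**Lemma 1.** The function $h_q$ is nonnegative, nondecreasing and subadditive. Moreover, $h_q(m)\ge\min\{mr,g\}$, and
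$$K_q(n)\le\theta\max\{n,mL\}+r-h_q(m).\tag{3}$$

*Proof.* A nonzero LRC has a repair set of size at least $\delta$. Enlarge it to $L$ coordinates, on which the code has dimension at most $r$. Shortening gives $K_q(n+L)\le K_q(n)+r$, which proves the first two properties. Direct sums give subadditivity. Rounding $\max\{n,mL\}$ up to a multiple of $L$ gives (3).

Write $d-1=\alpha L+\beta$ with $0\le\beta<L$. For $m\le\alpha$ we have $h_q(m)=mr$. The Singleton bound gives $K_q((\alpha+1)L)\le\min\{r,L-\beta\}$, so $h_q(\alpha+1)\ge\alpha r+\psi(\beta)=g$. ∎

### B. Convertible Codes

We use the model of [5], in which the initial codes may differ from one another.

**Definition 2.** A *convertible code* over $\mathbb F_q$ consists of $t$ initial codes of length $n_I$ and size $q^k$, a final linear $[n_F,tk]$ LRC $C_F$ of distance at least $d$, and a bijection from the product of the initial codes to $C_F$.

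The final coordinates are partitioned into $U_1,\dots,U_t,W$. The symbols in $U_i$ are kept unchanged from the $i$th initial codeword. The symbols in $W$ are computed from a set $D_i$ of symbols of each initial codeword. The read and write costs are $\rho_r=\sum_i|D_i|$ and $\rho_w=|W|$.

The initial codes and the conversion need not be linear. Fix the initial codewords outside $J$. The resulting $q^{k|J|}$ final codewords agree outside $U_J\cup W$. If $J=\{i\}$ and we also fix the most frequent value on $D_i$, they agree outside $U_i$. Hence
$$\dim C_F[U_J\cup W]\ge k|J|,\qquad \dim C_F[U_i]\ge k-|D_i|.\tag{4}$$

The bound to be improved is the following. We quote the Singleton form of [5, Theorem 2].

**Theorem 1** ([5, Corollary 1], [6]). Put $\phi=e(\lceil(t-1)k/r\rceil-1)$ and $\Delta=n_F-2d-(t-1)k+2-\phi$. Then
$$\rho_w\ge t\big(d+(t-1)k-1+\phi\big)-(t-1)n_F.$$
If $\Delta>0$, then $\rho_r\ge t(k-\Delta+e\lfloor\Delta/L\rfloor)$. If $\Delta\le0$ or $d>n_I-k+1$, then $\rho_r\ge tk$.

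### C. Templates and Layouts

**Definition 3.** A *template* is an LRC $V$ on $U_1\cup\dots\cup U_t\cup W$ with $V=\sum_iV[U_i\cup W]$. Equivalently, $V|_{U_{[t]}}=\bigoplus_iV|_{U_i}$. Its *profile* consists of
$$w=|W|,\quad u_i=|U_i|,\quad\gamma=\dim V[W],\quad v_i=\dim V|_{U_i},\quad z_i=\dim V[U_i].$$

Every final code is a template, and every template satisfies $\dim V[U_J\cup W]=\gamma+v_J$.

**Definition 4.** A *layout* is a partition of a set $U_1\cup\dots\cup U_t\cup W$ into blocks of size at most $L$. Suppose a block has $x$ coordinates in $W$ and $s_i$ in $U_i$. The profile of the layout is given by the following sums over blocks:
$$\textstyle\gamma=\sum\psi(x),\qquad v_i=\sum\big(\psi(x+s_i)-\psi(x)\big),\qquad z_i=\sum\psi(s_i).$$

Put an MDS code with $e$ parity checks on each block (the zero code on blocks of size at most $e$), and let $N$ be the direct sum. Then $\sum_iN[U_i\cup W]$ is a template with the profile of the layout.

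A profile is *$h$-feasible* if
$$\gamma\le h\quad\text{and}\quad\gamma+v_i\ge k+h\ \text{ for all }i.$$
Its *cost* is the pair $(R,w)$, where $R=\sum_i(k+h-z_i)^+$.

A *pure block* is a block of size $L$, or an $[L,r]$ MDS summand, that lies inside one of $U_1,\dots,U_t,W$. A layout or template is *$M$-reduced* if it consists of pure blocks and a remaining part of length at most $M$. In that case
$$\gamma+v_J\ge\theta(w+u_J)-M\ \text{ for all }J\subseteq[t],\qquad z_i\ge\theta u_i-M.\tag{5}$$

## III. Improved Lower Bound on Access Cost

We turn an arbitrary convertible code into a layout. The first step removes the distance requirement.

For an LRC $C$ with covering repair sets $S_1,\dots,S_p$, let
$$\widehat C=\{y:\ y|_{S_j}\in C|_{S_j}\text{ for all }j\}.$$
Call $S_j$ *free* if $|S_j|=L$, $\dim C|_{S_j}=r$, and every word of $C|_{S_j}$, extended by zeros, lies in $\widehat C$.

**Lemma 2.** For every coordinate set $X$ and every $T\ge0$, there is $Y\subseteq X$ with $\theta|Y|\le2L^2(T+L)$ such that one of the following holds:

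1. $\dim C[X]|_Y<\theta|Y|-T$;
2. $X\setminus Y$ is a disjoint union of free repair sets.

*Proof.* Put $Y_j=X\cap(S_1\cup\dots\cup S_j)$ and $n_j=|Y_j\setminus Y_{j-1}|$. Let $N_j$ be the space of vectors $y$ supported in $Y_j$ with $y|_{S_l}\in C|_{S_l}$ for all $l\le j$. Thus $N_0=0$ and $N_p=\widehat C[X]$.

Truncation maps $N_j$ into $N_{j-1}$, with a kernel of dimension at most $\psi(n_j)$. Define the *loss* of step $j$ by
$$\ell_j=\theta n_j-\dim N_j+\dim N_{j-1}.$$
It exceeds $\theta n_j-\psi(n_j)=\min\{rn_j,e(L-n_j)\}/L$ by a nonnegative integer. Also $\ell_j\le L$, because step $j$ imposes at most $L$ equations.

A step with zero loss is of one of two kinds. An *idle* step has $n_j=0$ and $N_j=N_{j-1}$. A *full* step has $n_j=L$. In that case $S_j\subseteq X$ is disjoint from all earlier sets and $\dim C|_{S_j}=r$.

Stop at the first step $j^*$ at which the total loss $E$ exceeds $T$, or at $j^*=p$ if there is none. Then $E\le T+L$. Among the first $j^*$ steps, take the full sets that meet no set of positive loss. Let $Q$ be their union, and put $Y=Y_{j^*}\setminus Q$.

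For each $S_j$ chosen in $Q$, the space $N_{j^*}$ contains $C|_{S_j}$ extended by zeros. Indeed, each later step up to $j^*$ is idle or avoids $S_j$.

A step of positive loss $\ell$ that adds $n$ coordinates meets at most $L-n$ full sets. It therefore accounts for at most $n+L(L-n)$ coordinates of $Y$. There are three cases:

- If $n\in\{0,L\}$, then $\ell\ge1$.
- If $1\le n\le e$, then $\ell\ge\theta$.
- If $e<n<L$, then $\ell\ge(L-n)/L$.

In each case $\theta(n+L(L-n))\le2L^2\ell$. Hence $\theta|Y|\le2L^2E$.

If $E\le T$, then $j^*=p$ and alternative 2 holds. Otherwise
$$\dim C[X]|_Y\le\dim N_{j^*}|_Y\le\dim N_{j^*}-\theta|Q|=\theta|Y|-E,$$
which gives alternative 1. ∎

**Lemma 3.** Let $C$ be a final code over $\mathbb F_q$, and let $V=\sum_i\widehat C[U_i\cup W]$. Then $V$ is a template containing $C$. If $M\ge0$ and $\theta|X|\ge mr+2L^2(M+2L)$, then
$$\dim C[X]+h_q(m)\le\max\{\dim V[X],\ \theta|X|-M\}.$$

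*Proof.* The first assertion follows from $C=\sum_iC[U_i\cup W]$ and $V\subseteq\widehat C$. Apply Lemma 2 with $T=M+r$. Then $|X\setminus Y|\ge mL$.

In alternative 1 we shorten on $Y$, in the manner of [10]. By (3),
$$\dim C[X]<\theta|Y|-M-r+K_q(|X\setminus Y|)\le\theta|X|-M-h_q(m).$$

In alternative 2, let $P$ be the direct sum of the $m'\ge m$ free local codes. Each $C|_{S_j}$ is spanned by restrictions of words supported in the sets $U_i\cup W$. Hence $P\subseteq V[X]$. Since $\dim(P\cap C)\le K_q(m'L)$, we get
$$\dim V[X]\ge\dim(C[X]+P)\ge\dim C[X]+h_q(m').$$
Lemma 1 gives $h_q(m')\ge h_q(m)$. ∎

Next we record what each repair set contributes to a template. With overlap, the contribution to $\gamma$ can be negative.

**Definition 5.** A *cell* consists of integers $x,c,s_i,a_i$ for $i\in[t]$. Writing $s=s_{[t]}$, we require $x,s_i\ge0$, $x+s\le L$, and

- (C1) $0\le a_i\le\min\{s_i,\psi(L-s+s_i)\}$;
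- (C2) $c+a_J\le\psi(x+s_J)$ for all $J\subseteq[t]$, including $J=\emptyset$;
- (C3) $c+a_{[t]}\ge0$.

A list of cells has the profile $w=\sum x$, $u_i=\sum s_i$, $\gamma=\sum c$, $v_i=\sum a_i$, $z_i=\sum\psi(s_i)$.

By convexity of $\psi$, a block of a layout is a cell with $c=\psi(x)$ and $a_i=\psi(x+s_i)-\psi(x)$.

**Lemma 4.** For every template there is a list of cells with the same $w,u_i,\gamma,v_i$ and with no smaller $z_i$.

*Proof.* Let $S_j$ and $G_j$ be as in (2). The restriction $V^j$ of $V$ to $S_1\cup\dots\cup S_j$ is a template. For the $j$th cell, put $x=|G_j\cap W|$ and $s_i=|G_j\cap U_i|$. Let $c$ and $a_i$ be the increments of $\gamma$ and $v_i$ from $V^{j-1}$ to $V^j$.

Condition (C3) says that $\dim V^j\ge\dim V^{j-1}$. The kernel of the restriction map $V^j[U_J\cup W]\to V^{j-1}[U_J\cup W]$ is supported on $x+s_J$ coordinates of $S_j$. This gives (C2).

The number $a_i$ is the dimension of the space of words of $V^j|_{U_i}$ supported in $G_j$, so $0\le a_i\le s_i$. Each such word lifts to $V[U_i\cup W]$. On $S_j$, the lift is supported in $(G_j\cap U_i)\cup(S_j\cap W)$, a set of size at most $s_i+L-s$. This gives (C1). The claim about $z_i$ is (2). ∎

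We use the zero-sum theorem of van Emde Boas and Kruyswijk, in the form stated in [11]. In a finite abelian group $G$ of exponent $L$, every sequence of more than $L(1+\ln(|G|/L))$ elements has a nonempty subsequence with sum zero. From now on put
$$M=L^2(1+t\ln L).$$

**Lemma 5.** In any list of cells, some cells can be replaced by pure blocks so that:

- $w$ and the $u_i$ are unchanged;
- no $\gamma+v_J$ and no $z_i$ decreases;
- at most $M/L$ cells are not pure blocks.

The new list satisfies (5).

*Proof.* Discard empty cells. If more than $M/L$ cells are not pure blocks, then some nonempty family of them has $\sum(x,s_1,\dots,s_t)=0$ in $(\mathbb Z/L)^{t+1}$. Regroup its coordinates into pure blocks, and repeat.

By (C2), a cell contributes at most $\theta(x+s_J)$ to $\gamma+v_J$. It contributes at most $\theta s_i$ to $z_i$. Pure blocks attain both amounts. By (C1) and (C3), any cell falls short of either amount by at most $L$, which gives (5). ∎

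**Lemma 6.** For every list of cells with $\gamma\ge0$, there is a layout of the same total length $n$ in which none of $\gamma,v_i,z_i$ is smaller. Its $w$ is larger by at most $e$ for each cell with $c<0$. Its $w$ is no larger if $\delta\le3$ or $\gamma+v_{[t]}\ge\kappa(n)$.

*Proof.* Regard each cell as a block. Call it *heavy* if $x\ge e$, and *light* otherwise. In a heavy block, every coordinate of $U_i$ contributes one to $v_i$.

A light cell has $y:=-c\ge0$ by (C2). Moreover,
$$\textstyle\sum_{\rm heavy}(x-e)\ge\gamma+\sum_{\rm light}y.$$
So for each light cell we can reserve $y$ coordinates of $W$ in heavy blocks, in such a way that these blocks stay heavy and contribute at least $\gamma$ without them.

We now treat each light cell so that it receives its contributions $a_i$. Put $\mu=\min\{e-x,L-x-s\}$ and $J=\{i:x+s_i<e,\ a_i>0\}$.

*Case 1: $y\ge\mu$.* Move $\mu$ reserved coordinates into the block. It now has $e$ or $L-s$ coordinates in $W$, and (C1) gives the claim.

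*Case 2: $y<\mu$ and $a_J\le y$.* Move all $y$ reserved coordinates into the block. For $i\notin J$, either $a_i=0$ or (C2) gives $a_i\le\psi(x+y+s_i)$. For each $i\in J$, move $a_i$ coordinates of $U_i$ into the vacated places.

*Case 3: $y<\mu$ and $a_J>y$.* Here (C2) gives $s_J-a_J\ge e-x-y>0$. Move the reserved coordinates in. Then relabel $e-x-y$ coordinates of $U_J$ as coordinates of $W$, leaving at least $a_i$ in each $U_i$. The block is now heavy.

No $z_i$ decreases, because $\psi(s_i)=0$ for $i\in J$. Only Case 3 increases $w$. In that case (C2) gives $a_i\le y$ for $i\in J$, so $1\le y<e-x$. If $e\le2$, this forces $e=2$, $x=0$, and $s_i=a_i=1$ for $i\in J$. That contradicts $s_J>a_J$, so Case 3 does not occur for $\delta\le3$.

Finally, suppose $\gamma+v_{[t]}\ge\kappa(n)$. By (1), every cell has $c+a_{[t]}=\psi(x+s)$. In Case 3 this quantity is positive, so $s-a_{[t]}=e-x-y$. Choose $i\in J$ with $s_i>a_i$, and put $I=[t]\setminus\{i\}$. Then $a_I-y>x+s_I-e$. By (C2), this forces $a_I\le y$ and $x+s_I<e$. In particular, the cell contributes to no $z_l$.

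We then replace the move of Case 3 by the following one. Relabel the whole block as part of $U_i$, which contributes $a_{[t]}-y$ to $v_i$. Leave the reserved coordinates in place. Relabel $a_l$ of them into $U_l$ for each $l\ne i$, and the other $y-a_I$ into $U_i$. Each $v_l$ receives $a_l$, and $w$ does not increase. ∎

We can now prove the lower bound.

**Theorem 2.** Let $m\ge0$ and $0\le h\le h_q(m)$ be integers, and suppose
$$k\ge mr+3L^2(M+2L).$$
For every convertible code over $\mathbb F_q$, there is an $M$-reduced $h$-feasible layout of length $n_F$ with
$$R\le\rho_r,\qquad w\le\rho_w+M.$$
The second inequality improves to $w\le\rho_w$ in each of these cases:

- $\delta\le3$;
- $\kappa(n_F)=tk+h$;
- the final code is covered by pairwise disjoint repair sets.

*Proof.* Call $i$ *long* if $\theta|U_i|\ge mr+2L^2(M+2L)$ in the given code. Consider the following conditions on a profile:

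- (I) $\gamma+v_J\ge k|J|+h$ for every nonempty $J$;
- (II) $z_i\ge k-|D_i|+h$ for every long $i$.

By (2) and (4), $\theta|U_J\cup W|\ge k$ for nonempty $J$. So Lemma 3 applies to these sets and to the long $U_i$. Apply Lemmas 4 and 5 to the template of Lemma 3. The resulting list dominates both terms of the maximum in Lemma 3, so by (4) it satisfies (I) and (II).

Lemma 6 now gives a layout that satisfies (I), (II) and the claimed bound on $w$. For the last listed case, note that disjoint repair sets make the template a direct sum, so no cell has $c<0$.

Among all layouts of length $n_F$ that satisfy (I) and (II), choose one with the least $w$. By Lemma 5, we may take it $M$-reduced.

Suppose that $\gamma>h$. Then some block has $x>e$. Relabel one of its $W$-coordinates into $U_i$, choosing $i$ with $v_i<k$ if there is one. This lowers $\gamma$ by one, raises $v_i$ by one, and lowers no $z_l$. Condition (I) is unchanged for $J\ni i$. For $J\not\ni i$ it was strict before the move: use (I) for $J\cup\{i\}$ if $v_i<k$, and use $\gamma>h$ if all $v_l\ge k$. This contradicts the choice of $w$. Hence the layout is $h$-feasible.

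It remains to show that $k+h-z_i\le|D_i|$ when $i$ is not long. By (5), $\theta w\le h+M$. Also $\theta(u_i+w)\ge\gamma+v_i\ge k+h$. Using (5) again gives $z_i\ge k-2M$. On the other hand, (3) and (4) give
$$|D_i|\ge k-K_q(|U_i|)\ge k+h-mr-2L^2(M+2L)-r\ge h+2M.$$
Thus $R\le\rho_r$. ∎

**Corollary 1.** Under the hypotheses of Theorem 2, put $\Gamma=\big(t(k+h)-\theta n_F\big)^+/(t-1)$. Then
$$\rho_r\ge t\Gamma,\qquad\rho_w\ge\Gamma/\theta.$$

*Proof.* Lemma 3 gives $\theta(|U_i|+|W|)\ge k+h$. Summing over $i$, as is done with the Singleton bound in [7], gives $\theta|W|\ge\Gamma$. The same argument gives $\theta w\ge\Gamma$ for the layout of Theorem 2. If $\Gamma>0$, then $z_i\le\theta u_i$ gives $R\ge t(k+h)-\theta(n_F-w)\ge t\Gamma$. ∎

## IV. A General Construction

As in [5, Theorem 3], we take all codes inside one larger code and obtain the written symbols by addition.

**Theorem 3.** Let $V$ be an $h$-feasible template over $\mathbb F_q$. Let $H:V\to\mathbb F_q^h$ be linear, and injective on $V[W]$ and on every $V[T]$ with $|T|<d$. Then there is a linear convertible code with $\rho_r\le R$ and $\rho_w=w$, for every
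$$n_I\ge\max_i\{u_i+(k+h-z_i)^+\}.$$
If $n_I\ge w+\max_iu_i$, the initial codes can be taken to be LRCs of distance at least $d$.

*Proof.* The code $B=\ker H$ is an LRC of distance at least $d$, and $B[W]=0$. Also $\dim B[U_i\cup W]\ge k$ and $\dim B[U_i]\ge z_i-h$. Choose a $k$-dimensional space $C_i\subseteq B[U_i\cup W]$ that contains a subspace of $B[U_i]$ of dimension $\min\{k,(z_i-h)^+\}$. Then $C_i|_W$ has an information set $D_i$ of size at most $(k+h-z_i)^+$.

Since $B[W]=0$, restriction to $U_i$ is injective on $C_i$. Hence $C_F=\sum_iC_i$ is a direct sum. Let the $i$th initial code be $C_i|_{U_i\cup D_i}$, or $C_i|_{U_i\cup W}$ for the last assertion, padded to length $n_I$ by repeated symbols. The conversion keeps each $U_i$, reads each $D_i$, computes the $t$ restrictions to $W$, and writes their sum. ∎

A *base code* with $p$ groups and $h$ global checks is the kernel of a linear map $H$ from a direct sum $N$ of $p$ $[L,r]$ MDS codes to $\mathbb F_q^h$, provided this kernel has distance at least $d$. It is *maximally recoverable* if $H$ is injective on $N[X]$ whenever $\sum_G\psi(|X\cap G|)\le h$, where $G$ runs over the groups.

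**Lemma 7.** For $h=g$, the map required in Theorem 3 exists in each of the following cases.

1. $V$ is any $g$-feasible template, and we pass to a large enough extension field.
2. $V$ comes from a $g$-feasible layout with at most $p$ blocks, placed in a maximally recoverable base code with $p$ groups and $g$ global checks.
3. $g\le r$, and such a layout is suitably placed in any base code with $p$ groups and $g$ global checks.

*Proof.* By (2), all the spaces on which $H$ must be injective have dimension at most $g$. A random $H$ fails on a given one with probability less than $1/(q-1)$. A union bound proves the first case.

In the other two cases, place the blocks in distinct groups and shorten on the unused coordinates. Only injectivity on $V[W]$ needs checking. In the second case it follows from $\gamma\le g$.

In the third case we may assume $g\ge1$. Then $g+e\le\min\{L,d-1\}$, so $H$ maps every local code onto $\mathbb F_q^g$. In each group fix $e$ coordinates. The local code has a basis of $r$ words, each supported on these coordinates and one more. For each block with $x>e$ in turn, choose $x-e$ basis words whose images are independent together with all earlier choices. This is possible because $\gamma\le g$. Place the $W$-coordinates of the block on the union of their supports. ∎

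**Remark 1.** For $g\ge1$, the second case is available over $\mathbb F_{Q^g}$ for every prime power $Q\ge\max\{r+\delta,p+1\}$ [12]. The third case applies to the codes of super-linear length in [13]. For $d=2\delta+1\le r+\delta$, these have $\Omega(q^\delta)$ groups.

Call a pair $(A,B)$ *achievable* if some convertible code over some finite field has $\rho_r\le A$ and $\rho_w\le B$.

**Theorem 4.** Suppose that
$$k\ge g+r+3L^2(M+2L),\qquad n_I\ge L+\max\{(k+g+M)/\theta,\ n_F/t\}.\tag{6}$$
Let $\mathcal L$ be the set of $M$-reduced $g$-feasible layouts of length $n_F$.

1. The minimum read cost equals $\min_{\mathcal L}R$.
2. If $\delta\le3$ or $\kappa(n_F)=tk+g$, then $(A,B)$ is achievable if and only if some layout in $\mathcal L$ has $R\le A$ and $w\le B$.

*Proof.* Take $m=\lceil g/r\rceil$. By Lemma 1, $h_q(m)\ge g$ for every $q$. So Theorem 2 gives both lower bounds.

Conversely, take a layout in $\mathcal L$. If some $u_i>n_I$, then $U_i$ contains a pure block, and $z_i\ge k+g+r$ by (5). Move this block to the smallest $U_j$, whose size becomes at most $n_F/t+L\le n_I$. The layout stays in $\mathcal L$, and its cost does not increase. After finitely many moves, all $u_i\le n_I$. Then (5) gives
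$$u_i+(k+g-z_i)^+\le\max\{u_i,(k+g+M)/\theta\}\le n_I.$$
Theorem 3 and Lemma 7 complete the proof. ∎

**Remark 2.** A reduced layout is specified by a part of length at most $M$ and by $t+1$ counts of pure blocks. So Theorem 4 expresses the optimum through finitely many integer programs. Since $\theta w\le g+M$, a further $\lceil(g+M)/\theta\rceil$ initial symbols allow the initial codes to be LRCs of distance at least $d$.

For the remaining values of $\delta$ and $n_F$, layouts determine the write cost only up to the additive term $M$. The exact answer is still finite in the following sense.

**Theorem 5.** For every $t,r,\delta$ there are a finite set $\mathcal K$ of templates and a constant $M'$ with the following property. Assume (6) with $M'$ in place of $M$. Then $(A,B)$ is achievable if and only if $R\le A$ and $w\le B$ for some $g$-feasible template of length $n_F$ that is a direct sum of a member of $\mathcal K$ and pure blocks, after a field extension if necessary.

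*Proof.* To each template over a finite field, attach the vector of nonnegative integers
$$w,\qquad u_i,\qquad L\big(\theta(w+u_J)-\gamma-v_J\big),\qquad L(\theta u_i-z_i),$$
for all $i$ and $J$. Group the templates by the residues of $w,u_1,\dots,u_t$ modulo $L$. By Dickson's lemma, a set of vectors of nonnegative integers of a fixed length has finitely many minimal elements. Let $\mathcal K$ contain one template for each minimal vector of each class, and let $M'$ be their greatest length.

Given any template, choose a member of $\mathcal K$ in its class whose vector is no larger. Add pure blocks to restore $w$ and the $u_i$. This changes none of the other entries of the vector. The result is $M'$-reduced, and no $\gamma+v_J$ or $z_i$ has decreased.

Use this operation in place of Lemmas 4–6 in the proof of Theorem 2, and minimize $w$ over templates. For the relabeling step, move into $U_i$ a coordinate of $W$ on which $V[W]$ is nonzero. The code remains a template, $\gamma$ drops by one, $v_i$ rises by one, and no $z_l$ drops. The rest of the proofs of Theorems 2 and 4 is unchanged, using the first case of Lemma 7. ∎

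## V. Explicit Evaluations of the Access Cost

### A. Shortest final codes

Assume the bound on $k$ in (6). Theorem 2 forces $\kappa(n_F)\ge tk+g$, that is, $n_F\ge\lambda(tk+g)$. The next theorem shows that this length is attained. It is therefore the length of every final code that meets the Singleton-type bound of [3].

**Theorem 6.** Let $k=ar+b$ with $0\le b<r$ satisfy the bound in (6), and let $n_F=\lambda(tk+g)$. Put
$$\omega=(-tb-g)\bmod r,\qquad j=\min\{t,\lfloor\omega/(r-b)\rfloor\},\qquad p=\lceil(tb+g)/r\rceil-j.$$
Then
$$\rho_w\ge g+ep,\qquad\rho_r\ge tg+(t-j)\min\{b,e\}.$$
If $n_I\ge\lambda(k)+g+r$, the first bound is attained. If in addition $b\le e$ or $b\mid r$, both are attained by the same code.

*Proof.* By Theorem 2, it suffices to prove the bounds for a $g$-feasible layout. Summing over its blocks $G$,
$$\textstyle tk+g=\kappa(n_F)\ge\sum\psi(|G|)\ge\gamma+v_{[t]}\ge tk+tg-(t-1)\gamma\ge tk+g.$$
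So $\gamma=g$ and every $v_i=k$, and each block contributes exactly $\psi(|G|)$ to $\gamma+v_{[t]}$. The value of $n_F$ then forces exactly $\lceil(tk+g)/r\rceil$ blocks, all of size greater than $e$. Their deficits $r-\psi(|G|)$ add up to $\omega<r$.

For a light block, the equality $\sum_i\psi(x+s_i)=\psi(x+s)>0$ means that it meets exactly one $U_i$. If $U_i$ meets $p_i$ light blocks, their deficits total at least $p_ir-k$. Hence $p_i\le a+1$, with equality for at most $j$ indices.

It follows that there are at least $p$ heavy blocks, so $w\ge g+ep$. If $p_i\le a$, then $U_i$ has at least $b$ coordinates in heavy blocks, so $k-z_i\ge\min\{b,e\}$. This gives the bound on $R$.

For the construction, give every $U_i$ exactly $a$ pure blocks. Give $j$ of them one more block, of size $b+e$. Create $p$ blocks with $e$ coordinates of $W$ each. Fill their remaining places with $b$ coordinates of each of the other $t-j$ sets $U_i$, and then with $g$ more coordinates of $W$. There is room because
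$$pr-(t-j)b-g=\omega-j(r-b)\ge0.$$
If $b\mid r$, none of the sets of $b$ coordinates has to be split between blocks. If $b\le e$, splitting costs nothing. Apply Theorem 3 and Lemma 7. ∎

**Example 1.** Take $r=4$, $\delta=2$, $d=5$, $t=5$ and $k=4a+1$ with $a$ large. The final length $n_F=25a+10$ meets the Singleton-type bound. Theorem 1 gives $\rho_r\ge10$ and $\rho_w\ge0$. The optimum is $\rho_r=20$ and $\rho_w=5$.

### B. Overlapping repair sets

The next result shows that the second part of Theorem 4 does not hold without its hypothesis.

**Theorem 7.** Let $\delta=d=12$, $r=5N+8$, $t=2N$, $k=ar+4$ and $n_F=t(aL+5)+19$. Let $N$ be large, and let $a$ and $n_I$ be large enough for (6). Then write cost $19$ is achievable. Every convertible code whose final code is covered by pairwise disjoint repair sets has $\rho_w\ge20$.

*Proof.* Here $e=11$ and $g=0$. Work over a large field, and let $P$ be the direct sum of $N$ copies of the $[5,4]$ parity code. For any set $T$ of at most $11$ coordinates, $\dim P[T]\le8$. So some linear map $\varphi:P\to\mathbb F_q^8$ is injective on all these spaces.

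Give each $U_i$ exactly $a$ pure blocks and one $[5,4]$ parity code. Collect these parity codes into two words $y_1,y_2\in P$. Define the $19$ written symbols as
$$E_1\varphi(y_1)+E_2\varphi(y_2),$$
where $E_1,E_2$ are generic $19\times8$ matrices.

We claim that $W$ and the coordinates of $y_1$ form a repair set. Its size is $19+5N=L$. Suppose that a codeword, restricted to this set, is supported on $T$ within $y_1$ and on $T'\subseteq W$, where $|T|+|T'|=11$. The space $\varphi(P[T])\oplus\mathbb F_q^8$ has dimension at most $|T|+8=|W\setminus T'|$. So the generic map $(E_1,E_2)$, restricted to the rows in $W\setminus T'$, is injective on it. Hence $\varphi(y_1)=\varphi(y_2)=0$, and the restricted word is zero.

The same argument applies to $y_2$. We obtain a $0$-feasible template with $w=19$, and Theorem 3 applies with $H=0$.

By Theorem 2, it remains to exclude a $0$-feasible layout with $w\le19$. In such a layout every block has $x\le e$. Put $\varepsilon_i=u_i-k-ae$. Then
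$$\textstyle\sum_i\varepsilon_i=t+19-w\le2N+19.\tag{7}$$

Say that a block *serves* $i$ if $\psi(x+s_i)>0$. At least $a+1$ blocks serve $i$, and $u_i\ge k+\sum(e-x)$, where the sum is over these blocks. Hence $\varepsilon_i\ge e-19=-8$.

The blocks that meet $W$ contribute at most $19r$ to $v_{[t]}$. Set aside the at most $19$ indices to which they contribute more than $r$. Every other index $i$ is served by at least $a$ blocks with $x=0$. Therefore either $\varepsilon_i\ge11$, or the blocks meeting $W$ contribute at least $4$ to $v_i$. In the latter case $\varepsilon_i\ge\sum(e-x)$, summed over those of them that serve $i$.

Suppose some block has $x=11$. Then all others have $x\le8$. Thus $\varepsilon_i\ge3$ unless that block contains at least $4$ coordinates of $U_i$, which happens for at most $r/4$ indices. So $\sum\varepsilon_i\ge9N/4-O(1)$.

Otherwise $\varepsilon_i\ge1$, and at most one block has $x=10$. Thus $\varepsilon_i\ge2$ unless that block contains at least $5$ coordinates of $U_i$, which happens for at most $N+2$ indices. So $\sum\varepsilon_i\ge3N-O(1)$.

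The implied constants are absolute, so both cases contradict (7) for large $N$. ∎

### C. Fixed fields

Fix $q,t,r,\delta$ and $d>2\delta$. Assume that an $[L,r]$ MDS code over $\mathbb F_q$ exists, as it does when $\delta=2$ or $q\ge L-1$. Implied constants may depend on these parameters.

**Lemma 8.** We have $h_q(m)=\Theta(\log m)$ as $m\to\infty$. If $d\le3\delta$, then $h_q(m)=\log_qm+O(1)$. Moreover, there is a base code with $m-O(\log m)$ groups and $h_q(m)$ global checks.

*Proof.* The upper bounds are standard. Put $\nu=\max\{r,\lceil\log_qm\rceil\}$. Identify the $j$th local word with an element $y_j$ of an $r$-dimensional subspace of $\mathbb F_{q^\nu}$. Impose $\sum_j\alpha_j^ly_j=0$ for $0\le l<d-1$, with distinct $\alpha_j$. This gives $h_q(m)\le(d-1)\nu$.

If $d\le3\delta$, a word of weight less than $d$ meets at most two groups. It then suffices to map the local codes onto distinct members of an $r$-spread, which needs dimension $\log_qm+O(1)$.

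Now take a code $C$ of length $mL$ and dimension $mr-h_q(m)$. Apply Lemma 2 to all its coordinates with $T=h_q(m)$. By (2), alternative 1 would give $\dim C<mr-h_q(m)$. So there are $m-O(\log m)$ disjoint free sets. Since $\dim\widehat C\le mr$, the code $C$ meets the direct sum of their local codes in codimension at most $h_q(m)$. This is the required base code.

Finally, words of weight $\delta$ in different groups have different syndromes, because $2\delta<d$. Hence $q^{h_q(m)}\ge m-O(\log m)$. ∎

Put
$$h=h_q(\lfloor k/r\rfloor),\qquad h'=h_q(\lfloor tk/r\rfloor),\qquad\sigma=\theta n_F-tk,\qquad\xi=\log\log k.$$
By (3), a final code can exist only if $\sigma\ge h'-r$.

**Theorem 8.** Let $\Gamma(y)=(ty-\sigma)^+/(t-1)$, and let $k$ be large.

1. Every convertible code over $\mathbb F_q$ has $\rho_r\ge t\Gamma(h)-O(1)$ and $\rho_w\ge\Gamma(h)/\theta-O(1)$.
2. There is a constant $c_0$ with the following property. If $\sigma\ge h'+c_0\xi$ and $n_I$ is large enough, then some convertible code over $\mathbb F_q$ has $\rho_r\le t\Gamma(h')+O(\xi)$ and $\rho_w\le\Gamma(h')/\theta+O(\xi)$. Its initial codes are LRCs of distance at least $d$.
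3. We have $h'-h=O(1)$ if $d\le3\delta$. For every $d$, we have $h'-h\le\xi$ outside a set of $k$ of logarithmic density zero.

*Proof.* For the first part, apply Corollary 1 with $m=\lfloor k/r\rfloor-O(1)$. Subadditivity gives $h_q(m)\ge h-O(1)$.

For the second part, put $m=\lfloor tk/r\rfloor+\lceil\log^2k\rceil$ and $h^*=h_q(m)$. Then $h'\le h^*\le h'+O(\xi)$. Lemma 8 gives a base code with $h^*$ global checks and at least $t\lceil(k+h^*)/r\rceil$ groups.

Let $0\le\gamma\le h^*$ be an integer, and assign $\lceil(k+h^*-\gamma)/r\rceil$ groups to each $i$. On these groups, choose a $k$-dimensional space of words $y_i$ that satisfy the local checks and the first $h^*-\gamma$ global checks. Let $\tau_i\in\mathbb F_q^\gamma$ be the rest of the syndrome of $y_i$.

Since $\gamma=O(\log k)$, Lemma 8 also gives an injective linear encoder $E$ from $\mathbb F_q^\gamma$ into an LRC of distance at least $d$ and length at most $\gamma/\theta+O(\xi)$. Take the initial codewords $(y_i,E(\tau_i))$ and the final codeword
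$$\big(y_1,\dots,y_t,E(\tau_1+\dots+\tau_t)\big).$$
If $\sum\tau_i\neq0$, the last part has weight at least $d$. Otherwise $(y_1,\dots,y_t)$ lies in the base code. So the final code, and likewise each initial code, has distance at least $d$.

The conversion reads $t\gamma$ symbols and writes at most $\gamma/\theta+O(\xi)$. For some constant $c_0$, the final length is at most
$$\big(t(k+h')-(t-1)\gamma+c_0\xi\big)/\theta.$$
Choose the least $\gamma\ge0$ for which this is at most $n_F$. Then $\gamma\le\Gamma(h')+O(\xi)$, and the hypothesis on $\sigma$ gives $\gamma\le h'$. Pad all codes by repeating unchanged symbols.

For the third part, the case $d\le3\delta$ is Lemma 8. In general, $F(y)=h_q(\lfloor y/r\rfloor)$ is nondecreasing and $O(\log y)$. Hence
$$\sum_{k\le Z}\frac{F(tk)-F(k)}k\le2\int_1^{Z+1}\frac{F(ty)-F(y/2)}y\,dy\le2\int_{(Z+1)/2}^{t(Z+1)}\frac{F(y)}y\,dy=O(\log Z).$$
Since $\xi\to\infty$, the density statement follows. ∎

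**Remark 3.** Consider final codes of nearly minimal length, with $h'+c_0\xi\le\sigma\le h'+O(\xi)$. Outside a set of $k$ of logarithmic density zero, the optimal access cost is
$$\Big(t+\frac{r+\delta-1}{r}\Big)h_q(\lfloor k/r\rfloor)+O(\log\log k).$$
For $2\delta<d\le3\delta$, this holds for all large $k$, with $\log_qk$ in place of $h_q(\lfloor k/r\rfloor)$. For these parameters, the bounds of Theorem 1 stay bounded as $k$ grows.

## VI. Conclusion

Under (6), we determined the minimum read cost of merging into an LRC with arbitrary repair sets. We also determined the full read–write trade-off when $\delta\le3$ or the final code is shortest. In the other cases, a finite list of templates gives the exact trade-off, and overlap can lower the write cost. Over a fixed field, the same lower bound is asymptotically tight for almost all $k$.

Three cases remain open.

- The exact results need $k-g$ to exceed a threshold of order $tL^4\log L$. For small dimensions, even the existence of the final code is tied to open problems in extremal graph theory [14].
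- Our lower bounds hold for every $n_I$, but we prove tightness only for sufficiently long initial codes.
- We have no explicit description of the list $\mathcal K$, or of the constant $M'$, for $\delta\ge4$.
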